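\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\noindent{\bf Proof:} }{\hfill$\Box$\medskip}

\title{\bf A Simple Analysis of Vertex Cover Heuristics\\ for Unit Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marathe, Breu, Hunt, Ravi and Rosenkrantz showed that a minimum vertex cover of a unit disk graph can be approximated within a factor of $3/2$ in polynomial time, without knowing the disks. We give a proof of about a dozen lines that cites no theorem. It writes down one inequality satisfied by a locally optimal cover and integrates it over the plane. The same lines give every ratio greater than 1, for vertex cover and independent set together. A second, independent argument gives a practical quadratic time heuristic with ratio $3/2$ for disks of arbitrary radii. Neither argument uses linear programming, matchings, colorings or separators.
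\end{abstract}

\section{Introduction, motivation and summary of results}

A {\bf unit disk graph} has one vertex for each member of a finite family of closed disks of radius 1 in the plane, and an edge for each pair of disks that meet. Such graphs describe interference among transmitters of equal range. Vertex cover, independent set, coloring and domination are NP-hard on them \cite{CCJ90}. Marathe, Breu, Hunt, Ravi and Rosenkrantz \cite{MBHRR95} gave heuristics for these problems that see only the graph. Their leading result, and the one whose proof needs substantial machinery, is the following.

\medskip\noindent
{\bf Main Theorem} \cite[Theorem 4.3]{MBHRR95}. {\em Given only the vertices and edges of a unit disk graph, one can find in polynomial time a vertex cover of at most $3/2$ times the minimum size.}
\medskip

Their proof follows Bar-Yehuda and Even \cite{BE82}. It deletes triangles, computes a Nemhauser--Trotter decomposition \cite{NT75}, 4-colors one part with the help of a geometric lemma, rounds by a theorem of Hochbaum \cite{Ho83}, and joins the two phases by the local ratio theorem \cite{BE85}. They word the theorem for that procedure. We obtain the guarantee from different procedures that are easier to analyze. What we offer is the proofs; the ratios themselves are known.

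\begin{enumerate}
\item
We prove the Main Theorem by averaging. The entire proof consists of Lemma~\ref{lem:area} and Theorem~\ref{th:swap}. It gives any ratio $1+\epsilon$, and it also contains the guarantee of 3 for independent set in \cite{MBHRR95}. The cover can be computed in linear time, although with an enormous constant.

(The heuristic is ordinary local search, as studied by Chan and Har-Peled \cite{CH12} and Mustafa and Ray \cite{MR10}, and for vertex cover in \cite{CG15,HQ17}; see also \cite{AKMY12}. This is the closest earlier work. Those analyses apply a separator theorem recursively and then account for the boundaries of the pieces. Our proof never partitions the graph. Averaging over translations is the idea behind the shifting technique \cite{Ba94,HM85}, which gives approximation schemes when the disks are known \cite{HMR98}. Random partitions were used to analyze local search in \cite{CM15}.

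Schemes that do not need the disks are also known. Nieberg, Hurink and Kern \cite{NHK04} approximate independent set by growing a neighborhood until its optimum stops increasing quickly, bounding the stopping radius, solving that piece exactly and recursing. Passing to vertex cover takes a further step, such as the Nemhauser--Trotter reduction \cite{Ha23}. The schemes of \cite{LPSXZ22} rest on treewidth bounds.)

\item
For disks of arbitrary radii, where \cite{MBHRR95} obtains $5/3$, we obtain $3/2$ in $O(n^2)$ time with small constants. This is a second proof of the Main Theorem.

(The ingredients are known. Triangle-free disk graphs are planar \cite{Br96,MPW98}, and vertices of degree two can be folded \cite{CKJ01}. Reduction rules that preserve the ratio $3/2$ were developed by Asgeirsson and Stein \cite{AS05} and by Brankovic and Fernau \cite{BF13}, and we claim no novelty for any individual rule. Our observation is that on a disk graph four such rules never get stuck.)
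\end{enumerate}

The other guarantees of \cite{MBHRR95} already have short proofs. We include them in condensed form so that all of its ratios are established here, but we do not count them as simplifications.

Section 2 fixes notation and Section 3 records two geometric facts. Section 4 treats unit disk graphs, beginning with the Main Theorem. Section 5 treats other disks and other shapes, and Section 6 concludes.

\section{Definitions}

Graphs are finite and simple. For a graph $G=(V,E)$ we put $n=|V|$ and $m=|E|$. For $X\subseteq V$, the set $N(X)$ consists of the vertices that have a neighbor in $X$. We write $N(v)=N(\{v\})$ and $N[v]=N(v)\cup\{v\}$.

A {\bf vertex cover} is a set of vertices meeting every edge, and an {\bf independent set} is the complement of a vertex cover. The minimum size of a vertex cover is $\tau(G)$, and the maximum size of an independent set is $\alpha(G)$. A set $S$ is {\bf dominating} if $S\cup N(S)=V$ and {\bf total dominating} if $N(S)=V$. It is {\bf connected} if it induces a connected subgraph.

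A {\bf disk graph} is the intersection graph of finitely many closed disks of arbitrary positive radii. In proofs, but never in algorithms, we fix such disks and identify each vertex with its center. We may assume that the centers are distinct and that no three are collinear: multiply all radii by a factor slightly above 1, perturb the centers, and rescale. We write $|xy|$ for Euclidean distance and $D(z,r)$ for the closed disk with center $z$ and radius $r$. In a unit disk graph, distinct vertices $x$ and $y$ are adjacent exactly when $|xy|\le 2$.

\section{Two properties of unit disk graphs}

The Main Theorem needs only the first of these standard facts.

\begin{lemma}\label{lem:area}
An independent set of a unit disk graph has at most $(r+1)^2$ vertices in any disk $D(z,r)$.
\end{lemma}

\begin{proof}
Their unit disks are disjoint and lie in $D(z,r+1)$. Compare areas.
\end{proof}

The second fact collects the sector arguments of \cite{MBHRR95}.

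\begin{lemma}\label{lem:sector}
Let $v$ be a vertex of a unit disk graph. Then $N(v)$ is a union of at most six cliques, and of at most three if $v$ is a leftmost vertex. An independent subset of $N[v]$ has at most five vertices.
\end{lemma}

\begin{proof}
Suppose that $x,y\in N(v)$ subtend an angle of at most $60^\circ$ at $v$, and let $s=|vx|\ge t=|vy|$. Then $|xy|^2\le s^2+t^2-st\le s^2\le 4$, so $x$ and $y$ are adjacent. Six closed sectors of angle $60^\circ$ cover the plane, and three cover a half-plane. Among any six neighbors of $v$, some two subtend at most $60^\circ$.
\end{proof}

\section{Approximation algorithms}

\subsection{Minimum vertex cover and maximum independent set}

Heuristic Swap, shown in Figure~\ref{fig:swap}, has a fixed positive integer $r$ as a parameter. Each exchange keeps $I$ independent and makes it larger, so there are at most $n$ exchanges. Each can be found in polynomial time by trying all sets of at most $(r+1)^2$ vertices.

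\begin{figure}[ht]
\hrule\smallskip
\begin{enumerate}
\item Set $I=\emptyset$.
\item {\bf while} some independent set $X\subseteq V\setminus I$ satisfies $|N(X)\cap I|<|X|\le (r+1)^2$ {\bf do}\\
\hspace*{2em} replace $I$ by $(I\setminus N(X))\cup X$.
\item {\bf output} the independent set $I$ and the vertex cover $C=V\setminus I$.
\end{enumerate}
\hrule
\caption{Heuristic Swap}\label{fig:swap}
\end{figure}

\begin{theorem}\label{th:swap}
Let $G$ be a unit disk graph and let $\rho=(1+2/r)^2$. The output of Heuristic Swap satisfies $|C|\le\rho\,\tau(G)$ and $\alpha(G)\le\rho\,|I|$.
\end{theorem}

\begin{proof}
Let $I^*$ be a maximum independent set, so that $C^*=V\setminus I^*$ is a minimum vertex cover. Put
\[
A=I^*\setminus I=C\setminus C^*,\qquad B=I\setminus I^*=C^*\setminus C .
\]
For a point $z$ of the plane, let $X=A\cap D(z,r)$. This set is independent and disjoint from $I$, and $|X|\le(r+1)^2$ by Lemma~\ref{lem:area}. Since the heuristic has stopped, $|X|\le|N(X)\cap I|$. Every vertex of $N(X)$ lies outside $I^*$ and inside $D(z,r+2)$. Hence
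\[
|A\cap D(z,r)|\;\le\;|B\cap D(z,r+2)|\qquad\mbox{for every } z .
\]
Integrate over $z$. Each vertex of $A$ is counted on the left for a set of points $z$ of area $\pi r^2$, and each vertex of $B$ is counted on the right for a set of area $\pi(r+2)^2$. Thus $|A|\le\rho|B|$, and so
\[
|C|=|C\cap C^*|+|A|\le\rho|C^*|,\qquad |I^*|=|I\cap I^*|+|A|\le\rho|I| .
\]
These are the two claims.
\end{proof}

For $r=9$ we have $\rho=121/81<3/2$. This proves the Main Theorem.

\paragraph{A remark on running time.}
The Main Theorem asks only for polynomial time, but a cover with ratio $3/2$ can be found in $O(n+m)$ time, so nothing is lost asymptotically against \cite{MBHRR95}.

Insert the vertices one at a time into an induced subgraph $H$. If the new vertex lies in a triangle, move the three vertices of one such triangle from $H$ to the cover. Thus $H$ stays triangle-free, and by Lemma~\ref{lem:sector} every vertex has at most 12 neighbors in $H$. An insertion therefore costs one scan of an adjacency list and $O(1)$ further steps. If $t$ triangles are moved, then $\tau(G)\ge 2t+\tau(H)$. Running Swap on $H$ gives a cover of total size at most $3t+\frac32\tau(H)\le\frac32\tau(G)$.

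An inclusion-minimal set $X$ allowed in Step 2 cannot be split into two nonempty parts with no common neighbor, since one of the parts would also be allowed. So it suffices to test sets of bounded size and bounded diameter in $H$. As $H$ has bounded degree, there are $O(n)$ such sets, and each exchange affects the test for only $O(1)$ of them. Maintaining a list of those that pass takes $O(n)$ time in all. The hidden constant is far too large for practice; Section~\ref{sec:disk} gives a practical alternative.

\subsection{Coloring and domination}

The arguments here are those of \cite{MBHRR95}, except that the connected dominating set is grown as in Duchet and Meyniel \cite{DM82}.

\begin{theorem}\label{th:rest}
On unit disk graphs the following ratios are achievable in polynomial time without the disks: 3 for coloring, 6 for on-line coloring, 5 for domination and independent domination, and 10 for total and connected domination whenever these are feasible.
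\end{theorem}

\begin{proof}
Let $\omega$ be the size of a largest clique, which is a lower bound on the number of colors. By Lemma~\ref{lem:sector} all degrees are at most $6(\omega-1)$. Giving each arriving vertex the first free color therefore uses at most $6\omega-5$ colors. By the same lemma, every nonempty induced subgraph has a vertex of degree at most $3(\omega-1)$. So $3\omega-2$ colors suffice if we remove a vertex of minimum degree, color the rest recursively, and color that vertex last.

Let $\gamma$ be the minimum size of a dominating set. Any maximal independent set $S$ is dominating, and $|S|\le5\gamma$ because $\gamma$ sets of the form $N[v]$ cover $V$. Adding one neighbor of each vertex of $S$ gives a total dominating set of size at most $10\gamma$. If $G$ is connected, build $S$ from a single vertex by repeatedly adding a vertex at distance exactly 2 from $S$, and record each time the middle vertex of such a path. When this stops, $S$ is a maximal independent set. Together with the recorded vertices it is connected and has size at most $10\gamma$.
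\end{proof}

\section{Extensions to other intersection graphs}

\subsection{Disks of arbitrary radii}\label{sec:disk}

We use two textbook facts about planar graphs. Deleting vertices and contracting edges preserve planarity. By Euler's formula, a nonempty triangle-free planar graph has fewer than $2n$ edges, and hence a vertex of degree at most 3. The next two lemmas are known, and we prove them in full.

\begin{lemma}[\cite{Br96,MPW98}]\label{lem:planar}
A triangle-free disk graph is planar.
\end{lemma}

\begin{proof}
Draw each edge as the segment between its centers, and suppose that edges $ab$ and $cd$ with four distinct ends cross at $p$. Let $r_u$ be the radius of $u$ and put $f(u)=|up|-r_u$. Name the ends so that $f(a)$ is the least of the four values. Then
\[
|ad|-r_a-r_d\;\le\; f(a)+f(d)\;\le\; f(c)+f(d)\;=\;|cd|-r_c-r_d\;\le\;0 .
\]
So $a$ is adjacent to $d$, and by symmetry to $c$. This gives a triangle.
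\end{proof}

Suppose that $v$ has exactly two neighbors $a$ and $b$, and that they are nonadjacent. To {\bf fold} $v$ is to contract $va$ and $vb$ into a single vertex $w$, discarding duplicate edges. To {\bf unfold} a vertex cover of the new graph is to replace $w$ by $a$ and $b$ if the cover contains $w$, and to add $v$ otherwise.

\begin{lemma}[\cite{CKJ01}]\label{lem:fold}
Unfolding gives a vertex cover of the original graph with one more vertex. Folding lowers $\tau$ by at least 1.
\end{lemma}

\begin{proof}
If the cover contains $w$, then $a$ and $b$ cover all edges at $a$, $v$ and $b$. If not, it contains all neighbors of $a$ and $b$ other than $v$, and adding $v$ covers $va$ and $vb$.

Now take a minimum cover of the original graph. If it contains at least two of $a,v,b$, replace them by $w$. Otherwise it contains $v$ and neither $a$ nor $b$, so it contains all neighbors of $a$ and $b$; remove $v$. Either way we obtain a smaller cover of the folded graph.
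\end{proof}

Heuristic Fold is shown in Figure~\ref{fig:fold}. Its key step is the last one. Taking both ends of an edge spends two vertices to lower $\tau$ by at least one. But it makes a fold possible, and the two moves together spend three vertices to lower $\tau$ by at least two.

\begin{figure}[ht]
\hrule\medskip
If the graph has no vertices, return $\emptyset$. Otherwise let $v$ be a vertex of minimum degree and apply the first rule that fits.
\begin{enumerate}
\item If there is a triangle, delete its vertices, recurse, and add them to the cover.
\item If $v$ has degree at most 1, delete $N[v]$, recurse, and add $N(v)$.
\item If $v$ has degree 2, fold $v$, recurse, and unfold.
\item If $v$ has degree 3, choose $c\in N(v)$ and $c'\in N(c)\setminus\{v\}$. Delete $c$ and $c'$, fold $v$, recurse, unfold, and add $c$ and $c'$.
\end{enumerate}
\hrule
\caption{Heuristic Fold}\label{fig:fold}
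\end{figure}

\begin{theorem}\label{th:fold}
Given a disk graph $G$, Heuristic Fold returns a vertex cover of size at most $\frac32\tau(G)$.
\end{theorem}

\begin{proof}
When Rule 1 first fails, the graph is a triangle-free disk graph. It is planar by Lemma~\ref{lem:planar}, and it stays planar from then on. So $v$ has degree at most 3 whenever Rule 1 fails, and some rule always fits. In Rules 3 and 4 there is no triangle, so $N(v)$ is independent. In Rule 4, the vertex $c'$ exists because $c$ has degree at least 3. It is not in $N(v)$, so $v$ keeps exactly two neighbors and can be folded.

Every cover contains at least two vertices of a triangle and at least one end of an edge. With Lemma~\ref{lem:fold}, this gives the following table, in which $d$ is the degree of $v$.
\begin{center}
\begin{tabular}{l|cccc}
Rule & 1 & 2 & 3 & 4\\ \hline
growth of the returned cover & 3 & $d$ & 1 & $2+1$\\
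guaranteed decrease of $\tau$ & 2 & $d$ & 1 & $1+1$
\end{tabular}
\end{center}
Each rule turns a cover of the smaller graph into a cover of the larger one. In each column the upper entry is at most $3/2$ times the lower. The theorem follows by induction on the recursion.
\end{proof}

The heuristic can be run in $O(n^2)$ time. The initial triangles are found by inserting vertices one at a time, as in Section 4.1. The graph kept so far is planar, so a triangle through the new vertex is found in $O(n)$ time by marking its neighbors and scanning the edges. Later triangles arise only through a newly folded vertex $w$ and are found in the same way. Everything else in a step takes $O(n)$ time, and there are at most $n$ steps.

The ratios 6 for coloring and 5 for independent set in disk graphs follow as in \cite{MBHRR95}. Let $v$ have the smallest radius. Each disk meeting that of $v$ contains a disk of this radius that still meets it. Applying Lemma~\ref{lem:sector} to these equal disks shows that $N(v)$ is a union of at most six cliques and that $N[v]$ has no six independent vertices. Every nonempty induced subgraph has such a vertex, so the recursive coloring in Theorem~\ref{th:rest} uses at most $6\omega-5$ colors. For independent set, repeatedly select a vertex $v$ with no six independent vertices in $N[v]$, and delete $N[v]$. Each selection removes at most five vertices of an optimal solution.

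\subsection{Regular polygons and balls}

Fix $d$ and $\lambda>0$. Consider objects in $\mathbb{R}^d$, each lying in a unit ball about its center and filling at least a fraction $\lambda$ of that ball. Unit balls have $\lambda=1$. For regular polygons inscribed in unit circles we may take $\lambda=1/4$. Lemma~\ref{lem:area} then holds with the bound $(r+1)^d/\lambda$. With this bound in Step 2 of Swap, the proof of Theorem~\ref{th:swap} gives the ratio $(1+2/r)^d$ for vertex cover and independent set.

Taking $r=2$ in the volume bound shows that an independent subset of $N[v]$ has at most $t=3^d/\lambda$ vertices. The domination arguments of Theorem~\ref{th:rest} then give the ratios $t$ and $2t$. Every coloring needs at least $\max_v|N[v]|/t$ colors, while the first-free-color rule uses at most $\max_v|N[v]|$, so it has ratio $t$.

\section{Concluding remarks}

The proof in \cite{MBHRR95} saves a quarter of the vertices of a subgraph. That saving helps only when the optimal cover is a large part of the subgraph, and the Nemhauser--Trotter decomposition is there to ensure this. Theorem~\ref{th:swap} needs no lower bound on the optimum, because it compares two solutions only where they differ. Complementation preserves that difference, which is why one inequality serves for both covers and independent sets. Like the Main Theorem, our results concern unweighted graphs.

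\begin{thebibliography}{MBHRR95}\small

\bibitem[AKMY12]{AKMY12} R. Aschner, M. J. Katz, G. Morgenstern and Y. Yuditsky, Approximation schemes for covering and packing, arXiv:1209.5199.

\bibitem[AS05]{AS05} E. Asgeirsson and C. Stein, Vertex cover approximations: experiments and observations, {\em Proc. WEA 2005}, LNCS 3503.

\bibitem[Ba94]{Ba94} B. S. Baker, Approximation algorithms for NP-complete problems on planar graphs, {\em J. ACM} 41 (1994), 153--180.

\bibitem[BE82]{BE82} R. Bar-Yehuda and S. Even, On approximating a vertex cover for planar graphs, {\em Proc. STOC 1982}, 303--309.

\bibitem[BE85]{BE85} R. Bar-Yehuda and S. Even, A local-ratio theorem for approximating the weighted vertex cover problem, {\em Ann. Discrete Math.} 25 (1985), 27--46.

\bibitem[BF13]{BF13} L. Brankovic and H. Fernau, A novel parameterised approximation algorithm for minimum vertex cover, {\em Theoret. Comput. Sci.} 511 (2013).

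\bibitem[Br96]{Br96} H. Breu, {\em Algorithmic Aspects of Constrained Unit Disk Graphs}, Ph.D. thesis, University of British Columbia, 1996.

\bibitem[CG15]{CG15} S. Cabello and D. Gajser, Simple PTAS's for families of graphs excluding a minor, arXiv:1410.5778.

\bibitem[CH12]{CH12} T. M. Chan and S. Har-Peled, Approximation algorithms for maximum independent set of pseudo-disks, {\em Discrete Comput. Geom.} 48 (2012); arXiv:1103.1431.

\bibitem[CKJ01]{CKJ01} J. Chen, I. A. Kanj and W. Jia, Vertex cover: further observations and further improvements, {\em J. Algorithms} 41 (2001).

\bibitem[CCJ90]{CCJ90} B. N. Clark, C. J. Colbourn and D. S. Johnson, Unit disk graphs, {\em Discrete Math.} 86 (1990).

\bibitem[CM15]{CM15} V. Cohen-Addad and C. Mathieu, Effectiveness of local search for geometric optimization, {\em Proc. SoCG 2015}.

\bibitem[DM82]{DM82} P. Duchet and H. Meyniel, On Hadwiger's number and the stability number, {\em Ann. Discrete Math.} 13 (1982).

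\bibitem[Ha23]{Ha23} S. Har-Peled, Approximately: independence implies vertex cover, arXiv:2308.00840.

\bibitem[HQ17]{HQ17} S. Har-Peled and K. Quanrud, Approximation algorithms for polynomial-expansion and low-density graphs, {\em SIAM J. Comput.} 46 (2017).

\bibitem[Ho83]{Ho83} D. S. Hochbaum, Efficient bounds for the stable set, vertex cover and set packing problems, {\em Discrete Appl. Math.} 6 (1983).

\bibitem[HM85]{HM85} D. S. Hochbaum and W. Maass, Approximation schemes for covering and packing problems in image processing and VLSI, {\em J. ACM} 32 (1985).

\bibitem[HMR+98]{HMR98} H. B. Hunt III, M. V. Marathe, V. Radhakrishnan, S. S. Ravi, D. J. Rosenkrantz and R. E. Stearns, NC-approximation schemes for NP- and PSPACE-hard problems for geometric graphs, {\em J. Algorithms} 26 (1998).

\bibitem[LPS+22]{LPSXZ22} D. Lokshtanov, F. Panolan, S. Saurabh, J. Xue and M. Zehavi, A framework for approximation schemes on disk graphs, arXiv:2211.02717.

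\bibitem[MPW98]{MPW98} E. Malesi\'nska, S. Piskorz and G. Wei{\ss}enfels, On the chromatic number of disk graphs, {\em Networks} 32 (1998).

\bibitem[MBH+95]{MBHRR95} M. V. Marathe, H. Breu, H. B. Hunt III, S. S. Ravi and D. J. Rosenkrantz, Simple heuristics for unit disk graphs, {\em Networks} 25 (1995), 59--68; arXiv:math/9409226.

\bibitem[MR10]{MR10} N. H. Mustafa and S. Ray, Improved results on geometric hitting set problems, {\em Discrete Comput. Geom.} 44 (2010).

\bibitem[NT75]{NT75} G. L. Nemhauser and L. E. Trotter, Vertex packings: structural properties and algorithms, {\em Math. Programming} 8 (1975), 232--248.

\bibitem[NHK04]{NHK04} T. Nieberg, J. Hurink and W. Kern, A robust PTAS for maximum weight independent sets in unit disk graphs, {\em Proc. WG 2004}, LNCS 3353, 214--221.

\end{thebibliography}

\end{document}
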